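# NECESSARY AND SUFFICIENT CONDITIONS FOR ONE-JUMP BEHAVIOR OF STOCHASTIC INTEGRALS DRIVEN BY REGULARLY VARYING LÉVY PROCESSES

Claude

*Autonomous unpublished manuscript*

Hult and Lindskog proved that a stochastic integral with respect to a Lévy process that is regularly varying with index $\alpha$ becomes large through one jump, provided the integrand is càglàd and its supremum has a moment of order greater than $\alpha$. We characterize, for every $\alpha>0$, the predictable integrands for which their conclusion holds. For $\alpha>2$ and a nondegenerate Lévy measure, it holds if and only if Breiman's relation holds for a single product. For every $\alpha$, explicit conditions of three-series type describe the largest class of such integrands that is stable under bounded predictable multipliers.

**1. Introduction.** The gains of a trading strategy, a discounted risk reserve and a log price with stochastic volatility are all integrals $Z_t=\int_0^tY_s\,dX_s$ of a predictable process against a noise. When the noise is a heavy-tailed Lévy process, one would like to compute the probability of an extreme path from the effect of a single jump. This paper determines when that computation is correct.

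Let $X$ have Lévy measure $\nu$, and suppose that $\nu$ is regularly varying with index $\alpha>0$ and limit measure $\mu$. Hult and Lindskog ([9], Theorem 3.4) considered càglàd integrands with

$$\mathrm E\sup_{t\le1}|Y_t|^{\alpha+\delta}<\infty\quad\text{for some }\delta>0.\tag{1.1}$$

They showed that $Z$ is regularly varying on the space of càdlàg functions, with limit measure

$$m^*(A)=\mathrm E\int_0^1\mu\{x:Y_tx1_{[t,1]}\in A\}\,dt.\tag{1.2}$$

They also showed that an extreme path is close to $Y_\tau\Delta X_\tau1_{[\tau,1]}$, where $\tau$ is the time of the largest jump of $X$. The measure (1.2) involves only a time average of $Y$, so one expects (1.1) to be far from necessary.

An earlier study of such tails is due to Applebaum [1]. In [10], Hult and Lindskog obtained one-sided asymptotics uniformly over families of integrands, again under (1.1). Hult and Samorodnitsky [11] gave sufficient moment conditions for series with predictable coefficients, which include terminal values of integrals against renewal reward processes. For symmetric stable $X$, the quantity $\sup_uu^\alpha\mathrm P(\sup_t|Z_t|>u)$ is comparable to $\mathrm E\int_0^1|Y_t|^\alpha dt$; see Giné and Marcus [7] and Rosiński and Woyczyński [16]. For a product of independent variables, the moment assumption in Breiman's theorem [3] was relaxed by Denisov and Zwart [5], and Hazra and Maulik [8] extended this to sums with weights independent of the summands. We know of no earlier characterization for stochastic integrals.

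We allow any matrix-valued predictable integrand for which the integral exists. Theorem 3.1 shows that the conclusion of [9] is equivalent to two conditions. One is Breiman's relation for the product of a large jump of $X$ and the value of $Y$ at a uniform time. The other is that the integral against the small-jump part of $X$ has a negligible tail.

Theorems 3.2 and 3.3 express the second condition through $Y$ and the generating triplet. For a single integrand, the resulting criterion is always sufficient. It is necessary when $\alpha>1$ and the jumps are nondegenerate, and a counterexample shows that necessity can fail for each $\alpha\le1$. For every $\alpha$, a variant of the criterion is necessary and sufficient for the conclusion to hold for all $HY$ with $H$ predictable and $|H|\le1$.

To illustrate, let $X$ and $Y$ be real valued, with $\alpha>2$ and $\mathrm P(|X_1|>u)\sim Cu^{-\alpha}$. Then the conclusion of [9] holds, with a limit measure that is finite away from zero, if and only if

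$$\mathrm E\int_0^1|Y_t|^\alpha\,dt<\infty .$$

The same is true for strictly $\alpha$-stable $X$ with $0<\alpha<2$. For general $X$, the supremum in (1.1) may be replaced by the $L^q[0,1]$-norm whenever $q>\alpha$ and $q\ge2$, and this range is optimal.

Section 2 fixes the setting and Section 3 states the results. They are proved in Section 4 from lemmas collected in Section 5.

**2. Regular variation and Lévy-driven integrals.** We work with a filtration $(\mathcal F_t)_{t\in[0,1]}$ satisfying the usual hypotheses. Let $X$ be an $\mathbb R^d$-valued $(\mathcal F_t)$-Lévy process with Gaussian covariance $\Sigma$, Lévy measure $\nu$ and drift $b$ relative to the truncation $x1_{\{|x|\le1\}}$. Put $h(u)=\nu\{|x|>u\}$ and $\lambda=h(1)$. Unspecified asymptotic relations refer to $u\to\infty$, and $C$ denotes a constant that may change from line to line.

Let $\mathbb D$ be the space of càdlàg functions $z:[0,1]\to\mathbb R^k$ with the $J_1$-metric $d^\circ$, and put $|z|_\infty=\sup_t|z_t|$. For measures on $\mathbb R^d\setminus\{0\}$ or $\mathbb D\setminus\{0\}$, we write $m_u\to m$ if $m$ is finite away from $0$ and $m_u(A)\to m(A)$ for all Borel sets $A$ bounded away from $0$ with $m(\partial A)=0$. Equivalently, integrals of bounded uniformly continuous functions vanishing near $0$ converge. In that case $\limsup m_u(A)\le m(A)$ for closed $A$ bounded away from $0$ ([14], Theorem 2.1).

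We assume throughout that $h$ is regularly varying with index $-\alpha<0$ and that

$$\nu(u\,\cdot)/h(u)\to\mu .$$

This is equivalent to regular variation of $X_1$, and $\mathrm P(|X_1|>u)\sim h(u)$ ([9], Lemma 2.1). Two standard facts [2] will be used. Potter's bounds state that, for each $\gamma>0$,

$$C^{-1}(u/v)^{\alpha-\gamma}\le h(v)/h(u)\le C(u/v)^{\alpha+\gamma},\qquad1\le v\le u.\tag{2.1}$$

Karamata's theorem gives $\int_u^\infty s^{q-1}h(s)\,ds=O(u^qh(u))$ for $q<\alpha$.

A random variable $\xi\ge0$ is called *negligible* if $\mathrm P(\xi>u)=o(h(u))$. Sums and multiples of negligible variables are negligible, and so is any variable with a finite moment of order greater than $\alpha$.

As in [9], write $X=\widetilde X+J$, where $J$ is the sum of the jumps of norm greater than $1$. We call $X$ *full* if the restriction of $\nu$ to $\{|x|>1\}$ is not carried by a proper linear subspace. This is automatic for $d=1$. It can be arranged by rescaling whenever $\nu$ itself is not carried by a proper subspace.

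Let $Y$ be a predictable, $X$-integrable process of $k\times d$ matrices, and put

$$Z=Y\cdot X,\qquad\widetilde Z=Y\cdot\widetilde X,\qquad\|Y\|_q=\Big(\int_0^1|Y_t|^qdt\Big)^{1/q},$$

where $|y|$ is the operator norm. Diagonal matrices give the componentwise integrals of [9]. Let $V$ be uniform on $[0,1]$ and independent of everything else. Define

$$g_u(y)=\frac{\nu\{x:|x|>1,\ |yx|>u\}}{h(u)},\qquad g(y)=\mu\{x:|yx|>1\},\qquad c=\mathrm Eg(Y_V).$$

Then $g(y)\le|y|^\alpha$ and $c=m^*\{|z|_\infty>1\}$. In the scalar case $c=\mathrm E\int_0^1|Y_t|^\alpha dt$. *We assume $c<\infty$*, which says exactly that $m^*$ is finite away from $0$.

By homogeneity $\mu\{|yx|=1\}=0$, so $g_u\to g$ pointwise. Since $g_u(y)\le h(u/K)/h(u)$ for $|y|\le K$, bounded convergence gives

$$\mathrm E[g_u(Y_V);|Y_V|\le K]\to c_K:=\mathrm E[g(Y_V);|Y_V|\le K].\tag{2.2}$$

Note that $c_K\uparrow c$ as $K\to\infty$.

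The characteristics of $\widetilde Z$, truncated at level $u$, are

$$\begin{aligned}
\Lambda_u(t)&=\int_0^t\nu\{x:|x|\le1,\ |Y_sx|>u\}\,ds,\\
Q_u(t)&=\int_0^t\Big(\operatorname{tr}(Y_s\Sigma Y_s^{\mathsf T})+\int_{|x|\le1}|Y_sx|^21_{\{|Y_sx|\le u\}}\nu(dx)\Big)ds,\\
B_u(t)&=\int_0^t\beta_u(Y_s)\,ds,\qquad\beta_u(y)=yb-\int_{|x|\le1}yx\,1_{\{|yx|>u\}}\nu(dx).
\end{aligned}$$

We abbreviate $\Lambda_u=\Lambda_u(1)$ and $Q_u=Q_u(1)$. By [12], Theorem III.6.30 and Proposition IX.5.3, these integrals converge absolutely, $\Lambda_u(\cdot)$ compensates the number of jumps of $\widetilde Z$ of norm greater than $u$, and

$$\widetilde Z_t=B_u(t)+M_u(t)+\sum_{s\le t}\Delta\widetilde Z_s1_{\{|\Delta\widetilde Z_s|>u\}}.\tag{2.3}$$

Here $M_u$ is a local martingale with $\Delta M_u=\Delta\widetilde Z1_{\{|\Delta\widetilde Z|\le u\}}$ and $\langle M_u\rangle=Q_u(\cdot)$. Brackets of vector processes are summed over coordinates. Finally, put $S=\sup_t|\Delta\widetilde Z_t|$.

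**3. Main results.**

3.1. *Characterization of one-jump behavior.* Let $\tau$ be the first time in $(0,1]$ at which $|\Delta X|$ attains its maximum, with $\tau=1$ if $X$ has no jumps. We say that $Y$ has the *one-jump property* if

$$\mathrm P(u^{-1}Z\in\cdot)/h(u)\to m^*\tag{3.1}$$

and

$$|Z-Y_\tau\Delta X_\tau1_{[\tau,1]}|_\infty\ \text{ is negligible.}\tag{3.2}$$

For $c>0$ this contains the whole conclusion of Theorem 3.4 in [9]. Indeed, by Lemma 5.2(d) the step process in (3.2) also has limit measure $m^*$. The events $\{|Z|_\infty>u\}$ and $\{|Y_\tau\Delta X_\tau|>u\}$ therefore both have probability asymptotic to $ch(u)$. Given either of them, the uniform distance between the two processes, divided by $u$, tends to $0$ in probability.

Consider the conditions

**(B)** $\mathrm Eg_u(Y_V)\to c$;

**(N)** $|\widetilde Z|_\infty$ is negligible.

If $\xi$ is distributed as a jump of $J$ and is independent of $Y_V$, then (B) is Breiman's relation $\mathrm P(|Y_V\xi|>u)/\mathrm P(|\xi|>u)\to c$. It depends on $Y$ only through the law of $Y_V$.

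THEOREM 3.1. *The following are equivalent:*

(i) *the convergence* (3.1) *holds;*

(ii) *$Y$ has the one-jump property;*

(iii) (B) *and* (N) *hold.*

3.2. *A three-series criterion.* The three truncated characteristics are known to govern the existence of stochastic integrals [12, 13]. We use their tails to decide (N). Consider

**(C1)** $\mathrm E(1\wedge\Lambda_u)=o(h(u))$;

**(C2)** $\mathrm P(Q_u>u^2)=o(h(u))$;

**(C3)** $\mathrm P(|B_u|_\infty>u)=o(h(u))$;

**(C3$^+$)** $\mathrm P\big(\int_0^1|\beta_u(Y_t)|\,dt>u\big)=o(h(u))$.

THEOREM 3.2. (a) *Condition* (N) *implies* (C1). *Under* (C1), *any two of* (N), (C2) *and* (C3) *imply the third. In particular,* (B) *and* (C1)–(C3) *imply the one-jump property.*

(b) *Conditions* (B) *and* (C1)–(C3) *are also necessary for the one-jump property in each of the following cases:*

1. *$\alpha>1$ and $X$ is full; here* (C3) *follows from* (B) *and* (C1);
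2. *$\widetilde X$ is symmetric;*
3. *$\Sigma$ is nonsingular;*
4. *$d=1$, $\Sigma=0$ and $\int_{|x|\le r}x^2\nu(dx)=O(r^2h(r))$ as $r\downarrow0$.*

(c) *For each $\alpha\in(0,1]$ there are a real-valued $X$ and a càglàd $Y$ with the one-jump property for which* (C2) *and* (C3) *both fail.*

In part (c), the sign of $Y$ is used to steer the drift against the fluctuations of the martingale part. Hypotheses such as (1.1), which persist when $Y$ is multiplied by a predictable factor bounded by one, cannot exploit this cancellation. The next result identifies the weakest hypothesis of that kind, with no further assumption on $X$ or $\alpha$. Let $\mathcal H$ be the set of predictable processes with values in $[-1,1]$.

THEOREM 3.3. *The process $HY$ has the one-jump property for every $H\in\mathcal H$ if and only if $Y$ satisfies* (B), (C1), (C2) *and* (C3$^+$).

3.3. *Moment conditions.* Call $q>0$ *admissible* if $\int_{|x|\le1}|x|^q\nu(dx)<\infty$, if $\Sigma=0$ when $q<2$, and if $b=\int_{|x|\le1}x\,\nu(dx)$ when $q<1$. Every $q\ge2$ is admissible.

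COROLLARY 3.1. *Let $X$ be full, and suppose that some $q<\alpha$ is admissible, as is the case when $\alpha>2$. Then the one-jump property is equivalent to* (B).

For these processes, each version of Breiman's theorem for a product, such as those in [5], yields a functional theorem for the integral.

COROLLARY 3.2. *If $q>\alpha$ is admissible and $\mathrm E\|Y\|_q^{\alpha+\delta}<\infty$ for some $\delta>0$, then $Y$ has the one-jump property. In particular, it suffices that*

$$\mathrm E\int_0^1|Y_t|^{\alpha+\delta}dt<\infty\quad(\alpha\ge2),\qquad\mathrm E\Big(\int_0^1|Y_t|^2dt\Big)^{(\alpha+\delta)/2}<\infty\quad(\alpha<2).$$

Since $\|Y\|_q\le|Y|_\infty$, this contains the theorem of [9]. For Pareto-type tails one may take $\delta=0$.

COROLLARY 3.3. *Suppose that $u^\alpha h(u)$ is bounded away from $0$ and $\infty$ for large $u$. Suppose also that $\alpha$ is admissible, or that $X$ is strictly $\alpha$-stable. If $\mathrm E\int_0^1|Y_t|^\alpha dt<\infty$, then $Y$ has the one-jump property.*

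If $\mu$ is not carried by a proper subspace, then $g(y)$ is comparable to $|y|^\alpha$. The moment condition in Corollary 3.3 is then just $c<\infty$, and cannot be weakened.

EXAMPLE 3.1. Let $\alpha<2$ and let $\Sigma$ be nonsingular. Then the one-jump property holds if and only if (B) holds and

$$\mathrm P\Big(\int_0^1|Y_t|^2dt>u^2\Big)=o(h(u)).$$

Necessity follows from (C2), since $Q_u$ dominates a positive multiple of $\|Y\|_2^2$. Sufficiency follows from Lemma 5.5(a) with $q=2$ and Theorem 3.2(a).

EXAMPLE 3.2. The range $q>\alpha$, $q\ge2$ is the largest in which Corollary 3.2 holds for all $X$ of index $\alpha$. Take $d=k=1$.

If $q\le\alpha$, let $X=J$ with $h(u)=u^{-\alpha}(\log eu)^{-2}$ for $u\ge1$. Choose $Y$ deterministic with $\mathrm P(Y_V>u)=h(u)$ for $u\ge1$. Then $\|Y\|_q\le\|Y\|_\alpha<\infty$, but (B) fails by Lemma 5.1(c).

If $\alpha<q<2$, let $\Sigma>0$ and $Y=\theta^{-1/q}1_{(0,\theta]}$, where $\theta\in(0,1]$ is $\mathcal F_0$-measurable. Then $\|Y\|_q=1$, whereas $\|Y\|_2=\theta^{1/2-1/q}$ can be given a tail that is not negligible. The one-jump property fails by Example 3.1.

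**4. Proofs.** Put

$$U=Y_\tau\Delta J_\tau1_{[\tau,1]},\qquad R=\sum_{t\ne\tau}|Y_t\Delta J_t|,$$

so that $|Y\cdot J-U|_\infty\le R$. We also use the following notion. A family $(\eta_u)$ of nonnegative random variables is *small* if $\mathrm E(1\wedge\eta_u)^p=o(h(u))$ for some $p>0$, and hence for all larger $p$.

PROOF OF THEOREM 3.1. Assume (iii). By Proposition 5.1, $R$ is negligible and $U$ has limit measure $m^*$. We have

$$|Z-U|_\infty\le R+|\widetilde Z|_\infty,\qquad|U-Y_\tau\Delta X_\tau1_{[\tau,1]}|_\infty\le S\le2|\widetilde Z|_\infty .$$

This gives (3.2), and Lemma 5.2(d) gives (3.1). Since (ii) contains (i), it remains to deduce (iii) from (i).

*Step 1: consequences of the form of $m^*$.* For $z\in\mathbb D$ put

$$w(z)=\inf\{|z-y1_{[t,1]}|_\infty:y\in\mathbb R^k,\ 0<t\le1\},\qquad j(z)=\sup_t|\Delta z_t|.$$

Both functionals are invariant under time changes and Lipschitz in the uniform norm, hence $J_1$-continuous. The set $\{w\ge1\}$ is closed, bounded away from $0$ and $m^*$-null. The set $\{j>1\}$ is bounded away from $0$ and is a continuity set of mass $c$. Therefore

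$$w(Z)\text{ is negligible},\qquad\mathrm P(j(Z)>u)/h(u)\to c.\tag{4.1}$$

*Step 2: the bounded part of $Y$ exhausts the limit.* Fix $K$. Let $n$ be the number of times $t$ with $|Y_t|\le K$ and $|Y_t\Delta J_t|>u$, and let $F_u=\{n\ge1\}$. By the compensation formula and (2.2), $\mathrm En/h(u)\to c_K$. Moreover, $n$ is at most the number of jumps of $X$ of norm greater than $u/K$, which is Poisson. Hence $\mathrm E(n-1)^+\le h(u/K)^2$, and $\mathrm P(F_u)/h(u)\to c_K$.

Let $G_u$ be the event that $|\Delta Z_t|>u$ at some time $t$ with $|Y_t|>K$ or $|\Delta X_t|\le1$. Then $F_u\cup G_u=\{j(Z)>u\}$. On $F_u\cap G_u$ the path has two jumps of norm greater than $u$, so $w(Z)\ge u/2$. By (4.1),

$$\mathrm P(G_u)/h(u)\to c-c_K.\tag{4.2}$$

Since $\{S>u\}\subset G_u$ for every $K$, the variable $S$ is negligible.

Next count the times $t$ with $|Y_t|>K$ and $|Y_t\Delta J_t|>u$. The first of them exists only on $G_u$, and given the past it is followed on average by at most $\lambda$ jumps of $J$. Thus

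$$h(u)\,\mathrm E[g_u(Y_V);|Y_V|>K]\le(1+\lambda)\mathrm P(G_u).$$

Condition (B) follows from (4.2) and Lemma 5.1(a).

*Step 3: condition* (N). By Proposition 5.1, $R$ is negligible. Given $r>w(Z)$, choose $y$ and $t$ with $|Z-y1_{[t,1]}|_\infty\le r$. Then $\widetilde Z$ is within $r+R$ of the function $y1_{[t,1]}-U$. This function starts at $0$, is piecewise constant and has at most two jumps, each of norm at most $S+2(r+R)$. Letting $r\downarrow w(Z)$, we get

$$|\widetilde Z|_\infty\le2S+5(w(Z)+R).$$

The right-hand side is negligible. □

PROOF OF THEOREM 3.2. (a) Since $S\le2|\widetilde Z|_\infty$, Lemma 5.4(a) shows that (N) implies (C1). Under (C1), we have $\widetilde Z=M_u+B_u$ outside the event $\{S>u\}$, whose probability is $o(h(u))$. If two of the families $|\widetilde Z|_\infty/u$, $|M_u|_\infty/u$ and $|B_u|_\infty/u$ are small, then so is the third. By Lemmas 5.2(c) and 5.4, their smallness is equivalent to (N), (C2) and (C3), respectively.

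(b) The one-jump property gives (B), (N) and (C1). By (a), it suffices to verify either (C2) or (C3). In case 1, Lemmas 5.1(c) and 5.5(c) give (C3$^+$). In case 2, $\beta_u=0$.

In case 3 we show that $\|Y\|_2$ is negligible, so that Lemma 5.5(a) applies. Divide $[0,1]$ into finitely many intervals $I$ of length at most $\theta$. Each $Y1_I$ satisfies (N) and (C1), so we may assume that $Y$ vanishes outside one of them. Put

$$\rho=1\wedge\inf\Big\{t:\int_0^t|Y_s|^2ds\ge u^2\text{ or }\Lambda_u(t)\ge\theta\Big\},\qquad\eta_u=\frac1u\Big(\int_0^\rho|Y_s|^2ds\Big)^{1/2}\le1.$$

The Cauchy–Schwarz inequality gives $|\beta_u(y)|\le C|y|\big(1+\nu\{|x|\le1,|yx|>u\}^{1/2}\big)$. A second application gives $\sup_{t\le\rho}|B_u(t)|\le C\sqrt\theta\,u\eta_u$. Also $u^2\eta_u^2\le CQ_u(\rho)$, because $\Sigma$ is nonsingular. Take $p>\alpha\vee2$ and apply (5.3) to $M_u/u$ stopped at $\rho$. Using (2.3), we obtain

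$$\mathrm E\eta_u^p\le C\big[\mathrm E(1\wedge|\widetilde Z|_\infty/u)^p+\mathrm P(S>u)+\theta^{p/2}\mathrm E\eta_u^p\big],$$

with $C$ independent of $\theta$. Choose $\theta\le1$ with $C\theta^{p/2}\le1/2$. Then $\mathrm E\eta_u^p=o(h(u))$, and

$$\mathrm P(\|Y\|_2>u)\le\mathrm P(\eta_u=1)+\mathrm P(\Lambda_u\ge\theta)=o(h(u)).$$

In case 4, use the hypothesis with $r=u/|Y_t|$ when $|Y_t|\ge u$. For every $\varepsilon>0$ this gives

$$Q_u/u^2\le C\Lambda_u+C\int_0^1\big(1\wedge|Y_t|^2/u^2\big)dt\le C\Lambda_u+C\varepsilon^2+C\int_0^11_{\{|Y_t|>\varepsilon u\}}dt.$$

Fix $\varepsilon$ with $C\varepsilon^2\le1/3$. By Lemma 5.1(c), $|Y_V|$ is negligible. Markov's inequality and (C1) now give (C2).

(c) *The driving process.* Put $\varepsilon_n=(n!)^{-3}$, $L_n=n^2/\varepsilon_n$ and $\delta_n=2^{-n}/L_n$. Then

$$\sum_n\varepsilon_n\le2,\qquad L_n\varepsilon_n^2\le1,\qquad L_n\sum_{j>n}\varepsilon_j\le1.$$

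We construct recursively intervals $I_n=[v_n,v_n']$, points $u_n\in I_n$, numbers $r_n\in(0,1]$ and a function $\ell$. Write $a_n=u_n/n$, and let $K_n$ be the maximum of $3$ and the numbers $a_j/r_j$, $j<n$.

Choose $v_n\ge nK_n^2/\delta_n$ to the right of the earlier intervals. On $I_n$, let $\log\ell$ be piecewise linear in $\log u$, with slopes $\mp\alpha/(2n\log K_n)$. It falls from $0$ at $v_n$ to $\log\delta_n$ at $u_n$ and returns to $0$ at $v_n'$. Outside the intervals put $\ell=1$. Then $h(u)=u^{-\alpha}\ell(u)$, $u\ge1$, is decreasing and regularly varying. Finally, choose $r_n\le r_{n-1}$, where $r_0=1$, so small that $\theta_n=L_nr_n$ satisfies

$$\theta_n\Big(1+\sum_{j<n}\varepsilon_j/r_j\Big)\le2^{-n}h(v_n').\tag{4.3}$$

Let $\widetilde X_t=t-\sum_jr_jN^j_t$, where the $N^j$ are independent Poisson processes with rates $\varepsilon_j/r_j$. Let $J$ be an independent compound Poisson process with positive jumps and Lévy tail $h$.

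*The integrand.* Take disjoint events $\Omega_n\in\mathcal F_0$, independent of $X$, with $\mathrm P(\Omega_n)=h(u_n)\le2^{-n}$. Note that $\mathrm P(\Omega_n)a_n^\alpha=\delta_nn^{-\alpha}$. Put $Y=0$ outside $\bigcup_n\Omega_n\times(0,\theta_n]$.

On $\Omega_n$, divide $(0,\theta_n]$ into $L_n$ left-open blocks of length $r_n$, and write $\Phi_t=a_n^{-1}\int_0^tY_s\,d(s-r_nN^n_s)$. On each block set $Y=-a_n/r_n$ if $\Phi>0$ at the start of the block, and $Y=a_n/r_n$ otherwise. This $Y$ is càglàd and adapted, and

$$c=\sum_n\mathrm P(\Omega_n)a_n^\alpha L_nr_n^{1-\alpha}\le\sum_n\delta_nL_n<\infty.$$

On $\Omega_n$ the jumps of $N^n$ contribute $L_n\varepsilon_na_n^2=u_n^2$ to $Q_{u_n}$, and those of $N^{n+1}$ add a positive amount. Thus $\mathrm P(Q_{u_n}>u_n^2)\ge h(u_n)$, and (C2) fails. We verify (B) and (N). The one-jump property and the failure of (C3) then follow from Theorem 3.1 and part (a).

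*Condition* (B). If $u$ lies in no $I_n$, then $g_u(y)\le|y|^\alpha$. If $u\in I_n$ and $1\le|y|\le K_n$, the choice of slopes gives $g_u(y)\le2|y|^\alpha$. For such $u$, each $\Omega_j$ with $j\ge n$ contributes at most $\theta_j/h(u)\le2^{-j}$ to $\mathrm Eg_u(Y_V)$. Since $\mathrm E|Y_V|^\alpha=c<\infty$, Lemma 5.1(a) gives (B).

*Condition* (N). Work on $\Omega_n$, and let $k_i$ be the number of jumps of $N^n$ in block $i$. Over this block $\max(|\Phi|,1)$ increases by at most $(k_i-1)^+$. Inside the block $\Phi$ moves by at most $\max(1,k_i)$. Hence $|\Phi|_\infty\le2+2\sum_i(k_i-1)^+$, which has mean at most $2+L_n\varepsilon_n^2\le3$.

Write $\widetilde Z=Z'+Z''$, where $Z''$ collects the jumps of $N^j$ with $j<n$. The processes $N^j$ with $j>n$ contribute expected variation $a_nL_n\sum_{j>n}\varepsilon_j\le a_n$. By Jensen's inequality and the subadditivity of $x\mapsto x^\alpha$,

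$$\mathrm E[|Z'|_\infty^\alpha\mid\Omega_n]\le4a_n^\alpha,\qquad\mathrm E[|Z''|_\infty^\alpha\mid\Omega_n]\le a_n^\alpha L_n\sum_{j<n}\varepsilon_j(r_n/r_j)^{1-\alpha}\le2a_n^\alpha L_n.$$

Thus $\mathrm E|\widetilde Z|_\infty^\alpha<\infty$, and $\mathrm P(|\widetilde Z|_\infty>u)=o(u^{-\alpha})$. This settles the values of $u$ outside the intervals.

Now let $u\in I_n$, so that $h(u)\ge\delta_nu^{-\alpha}$. On $\bigcup_{j<n}\Omega_j$ we have $|Y|\le K_n$, and the total variation of $\widetilde X$ has a finite second moment. On $\Omega_j$ with $j\ge n$, (4.3) bounds the probability that $Z''\ne0$. Therefore

$$\mathrm P(|\widetilde Z|_\infty>u)\le\frac{CK_n^2}{u^2}+\sum_{j\ge n}\big(4\delta_jj^{-\alpha}u^{-\alpha}+2^{-j}h(v_j')\big)\le\Big(\frac Cn+\frac8{n^\alpha}+2^{1-n}\Big)h(u).$$

This proves (N). □

PROOF OF THEOREM 3.3. Put $\pi(u)=\sup_{H\in\mathcal H}\mathrm P(|H\cdot\widetilde Z|_\infty>u)$. If the four conditions hold, then each $HY$ satisfies (B) by Lemma 5.1(a) and (N) by Lemma 5.4(d). Theorem 3.1 gives the one-jump property.

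Conversely, suppose that each $HY$ has the one-jump property. Taking $H=1$ gives (B) and (C1). By Theorem 3.1 and Lemma 5.6, $\pi(u)=o(h(u))$.

Let $\rho=\inf\{t:|\widetilde Z_t|>u\}$. For a coordinate $i$, take $H=u^{-1}\widetilde Z^i_-1_{[0,\rho]}\in\mathcal H$. On $\{|\widetilde Z|_\infty\le u\}$, integration by parts gives

$$[\widetilde Z^i]_1\le u^2+2u|H\cdot\widetilde Z|_\infty .$$

Hence $\mathrm P([\widetilde Z^i]_1>3u^2)\le2\pi(u)$, and $[\widetilde Z]_1^{1/2}$ is negligible. Since $[M_u]\le[\widetilde Z]$, inequality (5.4) shows that $Q_u^{1/2}/u$ is small. This gives (C2).

Next let $H$ be the sign of the $i$th coordinate of $\beta_u(Y)$. On $\{S\le u\}$, (2.3) yields

$$\int_0^1|\beta^i_u(Y_t)|\,dt\le|H\cdot\widetilde Z|_\infty+|H\cdot M_u|_\infty .$$

By the bound on $\pi$ and Lemma 5.4(b), the right-hand side exceeds $u/k$ with probability $o(h(u))$. Summing over $i$ gives (C3$^+$). □

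PROOF OF COROLLARY 3.1. Necessity is part of Theorem 3.1. If (B) holds, then $|Y_V|$ is negligible by Lemma 5.1(c). Parts (b) and (a) of Lemma 5.5 give (C1)–(C3), and Theorem 3.2(a) applies. □

PROOF OF COROLLARY 3.2. Decrease $\delta$ so that $\alpha+\delta\le q$. Then $\mathrm E|Y_V|^{\alpha+\delta}\le\mathrm E\|Y\|_q^{\alpha+\delta}<\infty$, and (B) holds by Lemma 5.1(b). Since $\|Y\|_q$ is negligible, Lemma 5.5(a) gives (C1)–(C3). □

PROOF OF COROLLARY 3.3. In both cases $h(r)\le Cr^{-\alpha}$ for all $r>0$, so that

$$\nu\{x:|yx|>u\}\le C|y|^\alpha u^{-\alpha}.\tag{4.4}$$

Dominated convergence gives (B). It also gives $u^\alpha\mathrm E\Lambda_u\to0$, and hence (C1), because $\nu\{|x|\le1,|yx|>u\}=0$ for $u\ge|y|$. The variables $\|Y\|_\alpha$ and $|Y_V|$ have finite moments of order $\alpha$, so their tails are $o(u^{-\alpha})$ and they are negligible. If $\alpha$ is admissible, Lemma 5.5(a) completes the proof.

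Let $X$ be strictly stable with $\alpha<2$. Then (4.4) gives $Q_u\le Cu^{2-\alpha}\|Y\|_\alpha^\alpha$, and (C2) follows. For $\alpha>1$, (C3) follows from Lemma 5.5(c). For $\alpha\le1$ we use the form of strictly stable triplets ([17], Theorem 14.7).

If $\alpha<1$, then $b=\int_{|x|\le1}x\,\nu(dx)$, so $|\beta_u(y)|\le\int(|yx|\wedge u)\,\nu(dx)\le Cu^{1-\alpha}|y|^\alpha$.

If $\alpha=1$, then $\nu=\chi(de)\,r^{-2}dr$ in polar coordinates, with $\int e\,\chi(de)=0$. Hence

$$\beta_u(y)=yb+\int ye\,\big(\log^+(|y|/u)-\log^+(|ye|/u)\big)\,\chi(de).$$

The integrand has norm at most $|ye|\log(|y|/|ye|)\le|y|$, so $|\beta_u(y)|\le C|y|$. In both cases (C3) follows from the negligibility of $\|Y\|_\alpha$. □

**5. Auxiliary results.**

LEMMA 5.1. (a) *Condition* (B) *is equivalent to*

$$\lim_{K\to\infty}\limsup_{u\to\infty}\mathrm E[g_u(Y_V);|Y_V|>K]=0.$$

*In particular, it passes from $Y$ to $HY$ for $H\in\mathcal H$.*

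(b) *If $\mathrm E|Y_V|^{\alpha+\delta}<\infty$ for some $\delta>0$, then* (B) *holds.*

(c) *If $X$ is full and* (B) *holds, then $|Y_V|$ is negligible.*

PROOF. Part (a) follows from (2.2) and $g_u(HY)\le g_u(Y)$. Part (b) is Breiman's argument: by (2.1), $g_u(y)\le C(1+|y|^{\alpha+\delta})$ for $u\ge1$.

For (c), the function $y\mapsto\int_{|x|>1}(1\wedge|yx|)\,\nu(dx)$ is continuous and positive on $\{|y|=1\}$. Choose $\kappa\in(0,1)$ so that its minimum is at least $(1+\lambda)\kappa$. Then $\nu\{|x|>1,|yx|>\kappa|y|\}\ge\kappa$ for all $y\ne0$. For $u>\kappa K$ it follows that

$$\kappa\,\mathrm P(|Y_V|>u/\kappa)/h(u)\le\mathrm E[g_u(Y_V);|Y_V|>K].$$

Now apply (a). □

Let $\varphi\ge0$ be bounded on $(0,\infty)$ with $\varphi(u)=o(h(u))$. Then $\varphi(v)\le Ch(v\vee1)$. By (2.1), for every $\gamma>0$,

$$\frac{\varphi(\varepsilon u)}{h(u)}\le C\varepsilon^{-\alpha-\gamma}\quad(0<\varepsilon\le1\le u),\qquad\frac{\varphi(\varepsilon u)}{h(u)}\to0\quad\text{for fixed }\varepsilon.\tag{5.1}$$

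LEMMA 5.2. (a) *Smallness is preserved by sums, constant multiples and changes on events of probability $o(h(u))$. It implies $\mathrm P(\eta_u>\varepsilon)=o(h(u))$ for each $\varepsilon>0$.*

(b) *If $\mathrm P(\eta_u>2\varepsilon)\le\varepsilon^{-2}\varphi(\varepsilon u)$ for $0<\varepsilon<1\le u$, with $\varphi$ as above, then $(\eta_u)$ is small.*

(c) *A variable $\xi$ is negligible if and only if $(\xi/u)$ is small. In that case $\mathrm E(1\wedge\xi/u)^p=o(h(u))$ for all $p>\alpha$.*

(d) *If $Z^1,Z^2$ are random elements of $\mathbb D$, $|Z^1-Z^2|_\infty$ is negligible and $\mathrm P(u^{-1}Z^1\in\cdot)/h(u)\to m$, then the same convergence holds for $Z^2$.*

PROOF. Part (a) is immediate. For (b) and (c), write $\mathrm E(1\wedge\eta_u)^p=p\int_0^1s^{p-1}\mathrm P(\eta_u>s)\,ds$. Apply dominated convergence, using (5.1), with $p>\alpha+2$ in (b) and $p>\alpha$ in (c).

For (d), let $|f|\le1$ have modulus of continuity $\omega$ and vanish on $\{|z|_\infty\le2\varepsilon\}$. For $\eta<\varepsilon$,

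$$|\mathrm Ef(Z^1/u)-\mathrm Ef(Z^2/u)|\le2\mathrm P(|Z^1-Z^2|_\infty>\eta u)+\omega(\eta)\mathrm P(|Z^1|_\infty>\varepsilon u).$$

Divide by $h(u)$, and let $u\to\infty$ and then $\eta\downarrow0$. □

The next lemma localizes the inequalities of Burkholder, Davis and Gundy and of Burkholder [4]; see [15] and [6], Lemma 2.1, for continuous time. They state that, for $p\ge2$ and a locally square integrable martingale $M$ with $M_0=0$, the three quantities

$$\mathrm E|M|_\infty^p,\qquad\mathrm E[M]_1^{p/2},\qquad\mathrm E\langle M\rangle_1^{p/2}+\mathrm E|\Delta M|_\infty^p$$

are comparable, with constants depending only on $p$ and the dimension.

LEMMA 5.3. *Let $M$ be a local martingale with $M_0=0$, $|\Delta M|\le1$ and $\langle M\rangle$ continuous. For $p\ge2$,*

$$\mathrm E(1\wedge|M|_\infty)^p\le C\,\mathrm E(1\wedge\langle M\rangle_1)^{p/2}+C\,\mathrm E|\Delta M|_\infty^p,\tag{5.2}$$

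$$\mathrm E(1\wedge\langle M\rangle_1)^{p/2}\le C\,\mathrm E(1\wedge|M|_\infty)^p,\tag{5.3}$$

$$\mathrm E(1\wedge\langle M\rangle_1)^{p/2}\le C\,\mathrm E(1\wedge[M]_1)^{p/2}.\tag{5.4}$$

PROOF. Stop $M$ when $\langle M\rangle$, $|M|$ or $[M]$, respectively, first reaches $1$. The stopped versions of $\langle M\rangle_1$, $|M|_\infty$ and $[M]_1$ are then at most $1\wedge\langle M\rangle_1$, $2(1\wedge|M|_\infty)$ and $2(1\wedge[M]_1)$, respectively. Apply the quoted inequalities to the stopped martingale. In each case, the probability that stopping occurs is at most the first expectation on the right-hand side. □

LEMMA 5.4. (a) *Condition* (C1) *holds if and only if $S$ is negligible.*

*Assume* (C1) *in the remaining parts.*

(b) *Condition* (C2), *the smallness of $Q_u^{1/2}/u$ and the smallness of $|M_u|_\infty/u$ are equivalent. They imply $\sup_{H\in\mathcal H}\mathrm P(|H\cdot M_u|_\infty>\varepsilon u)=o(h(u))$ for each $\varepsilon>0$.*

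(c) *Condition* (C3) *holds if and only if $|B_u|_\infty/u$ is small.*

(d) *If* (C2) *and* (C3$^+$) *hold, then $\sup_{H\in\mathcal H}\mathrm P(|H\cdot\widetilde Z|_\infty>u)=o(h(u))$.*

PROOF. (a) Let $\sigma$ be the time of the first jump of $\widetilde Z$ of norm greater than $u$. Then $\mathrm P(S>u)=\mathrm E\Lambda_u(\sigma\wedge1)$, and $1\wedge\Lambda_u\le\Lambda_u(\sigma\wedge1)+1_{\{S>u\}}$. Hence $\mathrm E(1\wedge\Lambda_u)\le2\mathrm P(S>u)$. Conversely, counting these jumps until $\Lambda_u(\cdot)$ reaches $1$ gives

$$\mathrm P(S>u)\le\mathrm E(1\wedge\Lambda_u)+\mathrm P(\Lambda_u\ge1)\le2\mathrm E(1\wedge\Lambda_u).$$

(b), (c) For $0<\varepsilon<1$, comparison of the two truncation levels gives

$$Q_u\le Q_{\varepsilon u}+u^2\Lambda_{\varepsilon u},\qquad|B_u|_\infty\le|B_{\varepsilon u}|_\infty+u\Lambda_{\varepsilon u}.$$

Under (C2), Lemma 5.2(b) therefore applies to $Q_u^{1/2}/u$, with $\varphi(v)=\mathrm P(Q_v>v^2)+\mathrm E(1\wedge\Lambda_v)$. Under (C3), it applies to $|B_u|_\infty/u$, with $\varphi(v)=\mathrm P(|B_v|_\infty>v)+\mathrm E(1\wedge\Lambda_v)$. The converses follow from Lemma 5.2(a).

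For $H\in\mathcal H$, the martingale $H\cdot M_u/u$ has bracket at most $Q_u/u^2$ and jumps at most $1\wedge S/u$. The remaining claims in (b) follow from (5.2) and (5.3) with $p$ large.

(d) By (2.3),

$$\mathrm P(|H\cdot\widetilde Z|_\infty>2u)\le\mathrm P(S>u)+\mathrm P\Big(\int_0^1|\beta_u(Y_t)|\,dt>u\Big)+\mathrm P(|H\cdot M_u|_\infty>u).$$

Each term is $o(h(u))$, uniformly in $H$. □

LEMMA 5.5. (a) *If $q$ is admissible and $\|Y\|_q$ is negligible, then* (C2) *and* (C3$^+$) *hold. If also $q>\alpha$, then* (C1) *holds.*

(b) *If $|Y_V|$ is negligible and $q<\alpha$, then $\|Y\|_q$ is negligible. If also $q$ is admissible, then* (C1) *holds.*

(c) *If $\alpha>1$, $|Y_V|$ is negligible and* (C1) *holds, then* (C3$^+$) *holds.*

PROOF. (a) Put $r=\|Y\|_q/u$. Then

$$\Lambda_u\le Cr^q,\qquad Q_u/u^2\le Cr^{q\wedge2},\qquad u^{-1}\int_0^1|\beta_u(Y_t)|\,dt\le C(r+r^q).$$

For $q\ge1$, the last bound uses $s1_{\{s>u\}}\le u^{1-q}s^q$. For $q<1$, it uses $\beta_u(y)=\int_{|x|\le1}yx1_{\{|yx|\le u\}}\nu(dx)$ and $s1_{\{s\le u\}}\le u^{1-q}s^q$. The claims follow, with Lemma 5.2(c) for (C1).

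(b) By Markov's inequality and Karamata's theorem,

$$\mathrm P(\|Y\|_q^q>2u^q)\le u^{-q}\,\mathrm E[|Y_V|^q;|Y_V|>u]=o(h(u)).$$

By (2.1), $h(u/|x|)\le C|x|^qh(u)$ for $0<|x|\le1\le u$. Hence

$$\mathrm E\Lambda_u\le\int_{|x|\le1}\mathrm P(|Y_V|>u/|x|)\,\nu(dx)\le o(h(u))\int_{|x|\le1}|x|^q\nu(dx).$$

(c) We have

$$\int_0^1|\beta_u(Y_t)|\,dt\le|b|\,\|Y\|_1+u\Lambda_u+\int_u^\infty\Lambda_s\,ds.$$

The first term is negligible by (b). On $\{\Lambda_u\le1\}$ we have $\Lambda_s=1\wedge\Lambda_s$ for all $s\ge u$. Thus the sum of the other two terms exceeds $u/2$ with probability at most

$$\mathrm P(\Lambda_u>1)+2\mathrm E(1\wedge\Lambda_u)+\frac2u\int_u^\infty\mathrm E(1\wedge\Lambda_s)\,ds.$$

This is $o(h(u))$ by (C1) and Karamata's theorem. □

The following uniform boundedness principle is proved by the classical gliding hump method.

LEMMA 5.6. *If $|H\cdot\widetilde Z|_\infty$ is negligible for each $H\in\mathcal H$, then $\sup_{H\in\mathcal H}\mathrm P(|H\cdot\widetilde Z|_\infty>u)=o(h(u))$.*

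PROOF. Define

$$\pi_K(u)=\sup_{H\in\mathcal H}\mathrm P\big(|(H1_{\{|Y|\le K\}})\cdot\widetilde Z|_\infty>u\big),$$

and define $\pi^K(u)$ in the same way with $\{|Y|>K\}$. Lemmas 5.5(a) and 5.4(d), applied to the bounded integrand $Y1_{\{|Y|\le K\}}$, give $\pi_K(u)=o(h(u))$ for fixed $K$. For fixed $u$, we have $\pi^K(u)\to0$ as $K\to\infty$. This follows by applying the dominated convergence theorem for stochastic integrals ([15], Chapter IV) to nearly maximizing processes $H$.

Suppose that the conclusion fails. Then there is an $\eta>0$ for which, starting from $K_1=0$, we can choose successively $u_n\ge n$, $H_n\in\mathcal H$ and $K_{n+1}>K_n+1$ such that

$$\mathrm P(|H_n\cdot\widetilde Z|_\infty>5u_n)\ge3\eta h(u_n),\qquad\pi_{K_n}(u_n)\le\eta h(u_n),\qquad\pi^{K_{n+1}}(u_n)\le\eta h(u_n).$$

Put $H=\sum_nH_n1_{\{K_n<|Y|\le K_{n+1}\}}\in\mathcal H$. The process $(H-H_n)/2$ belongs to $\mathcal H$ and vanishes on $\{K_n<|Y|\le K_{n+1}\}$. Therefore

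$$\mathrm P(|(H-H_n)\cdot\widetilde Z|_\infty>4u_n)\le2\eta h(u_n).$$

It follows that $\mathrm P(|H\cdot\widetilde Z|_\infty>u_n)\ge\eta h(u_n)$ for every $n$, contrary to the hypothesis. □

PROPOSITION 5.1. *Under* (B), *the variable $R$ is negligible and $\mathrm P(u^{-1}U\in\cdot)/h(u)\to m^*$.*

PROOF. Let $n_u$ be the number of times $t\ne\tau$ with $|Y_t\Delta J_t|>u$. At such a time, either $|Y_t|>K$, or $X$ has a jump of norm greater than $u/K$ in addition to the one at $\tau$. A Poisson variable $\Pi$ satisfies $\mathrm E(\Pi-1)^+\le(\mathrm E\Pi)^2$. Hence

$$\mathrm En_u\le h(u)\,\mathrm E[g_u(Y_V);|Y_V|>K]+h(u/K)^2.$$

By Lemma 5.1(a), $\mathrm En_u=o(h(u))$.

Let $s_1\ge s_2\ge\cdots$ be the terms of $R$ in decreasing order, completed by zeros. Put $\varphi(u)=\mathrm P(s_1>u)$, so that $\varphi(u)\le\mathrm En_u$. Let $\sigma$ be the second time $t$ at which $|Y_t\Delta J_t|>u$, with $t=\tau$ allowed. This is a stopping time, and $\mathrm P(\sigma\le1)\le\varphi(u)$. If $s_n>u$ with $n\ge2$, then $\sigma\le1$ and $J$ has at least $n-2$ jumps after $\sigma$. Thus

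$$\mathrm P(s_n>u)\le\varphi(u)\lambda^{n-2}/(n-2)!.$$

Since $\sum_{n\ge1}1/(n(n+1))=1$, we obtain

$$\mathrm P(R>u)\le\varphi(u/2)+\sum_{n\ge2}\varphi\Big(\frac u{n(n+1)}\Big)\frac{\lambda^{n-2}}{(n-2)!}.$$

This is $o(h(u))$ by (5.1) and dominated convergence.

Finally, let $f$ be continuous on $\mathbb D$, with $|f|\le1$ and $f=0$ on $\{|z|_\infty\le\varepsilon\}$. The sum $\sum_tf(u^{-1}Y_t\Delta J_t1_{[t,1]})$ differs from $f(U/u)$ by at most $n_{\varepsilon u}$. The compensation formula gives

$$\frac{\mathrm Ef(U/u)}{h(u)}=\mathrm E\Big[\frac1{h(u)}\int_{|x|>1}f(u^{-1}Y_Vx1_{[V,1]})\,\nu(dx)\Big]+o(1).$$

The expression in brackets converges pointwise to $\int f(Y_Vx1_{[V,1]})\,\mu(dx)$, and its absolute value is at most $g_{\varepsilon u}(Y_V)h(\varepsilon u)/h(u)$. Apply bounded convergence on $\{|Y_V|\le K\}$ and Lemma 5.1(a) on the complement. Letting $K\to\infty$ shows that the limit is $\int f\,dm^*$. □
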